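\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorems \ref{roth} and \ref{two}}
\newtheorem*{thmB}{Theorem \ref{subspace}}
\newtheorem*{thmC}{Theorem \ref{cone}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fh}{\widehat F}
\newcommand{\Fb}{\overline F}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\In}{\operatorname{In}}
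\newcommand{\Res}{\operatorname{Res}}
\title[Roth's theorem for power series fields]{Roth's theorem for the field of power series in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how well an element algebraic over $\K(\!(x_1,\ldots,x_n)\!)$, in characteristic zero, can be approximated by quotients of power series. Our first result is a Roth theorem: whatever its degree, the approximation exponent of such an element is at most twice the rate of convergence of its Eisenstein expansions. The constant $2$ is optimal for every $n\geq2$, and equality always holds when $n=2$. Our second result is a parametric Subspace Theorem in any number of variables. For Laurent series we show how the rate of convergence is read from the cone of the support.
\end{abstract}

\keywords{power series rings, algebraic closure, Roth's theorem, Subspace Theorem, support of a Laurent series}

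\maketitle
\tableofcontents

\section{Introduction}

One way to understand the algebraic closure of the field of power series in several variables is to ask how closely its elements can be approached by quotients of power series. The known answer is an inequality of Liouville type. Here we prove counterparts of Roth's theorem and of the Subspace Theorem. We begin by describing the problem.

Let $\K$ be an algebraically closed field of characteristic zero, $n\geq2$, $R=\K[[x_1,\ldots,x_n]]$, and $F$ the fraction field of $R$. A vector $\omega\in\R_{>0}^n$ defines the monomial valuation
$$\nu\Big(\sum f_\alpha x^\alpha\Big)=\nu_\omega\Big(\sum f_\alpha x^\alpha\Big)=\min\{\omega\cdot\alpha\mid f_\alpha\neq0\}.$$
Let $\Fh$ be the completion of $F$ for $\nu$. The \textbf{approximation exponent} $\mu(\xi)$ of $\xi\in\Fh\setminus F$ is the infimum of the numbers $a\geq0$ for which there is a constant $b$ with
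\begin{equation}\label{liouville}
\nu\Big(\xi-\frac fg\Big)\leq a\,\nu(g)+b\qquad\forall f,g\in R,\ g\neq0.
\end{equation}
Rond proved that $\mu(\xi)$ is finite when $\xi$ is algebraic over $F$ (see \cite{Ro1}, and \cite{Ro2} for general $\omega$). Hickel \cite{Hi} and Ito and Izumi \cite{II} extended this to other local rings. Aroca and Rond \cite[Theorem 7.4]{AR} obtained $a=1$ for Laurent series, when $g$ is a monomial and $\omega$ is suitably chosen.

Roth's theorem in its usual form is false here, as Rond observed in \cite{Ro1}. For instance take $\omega=(1,1)$, $j\geq2$ and
$$\xi=\sqrt{1+x_2^j/x_1}=\sum_{k\geq0}\binom{1/2}{k}\frac{x_2^{jk}}{x_1^k}.$$
The partial sums show that $\mu(\xi)\geq j-1$, so $\mu$ is unbounded already in degree $2$. In \cite[Section 7]{AR} this failure is presented as a limit of the analogy with real numbers, and a deeper study of that analogy is called for.

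We show that what is missing is a normalization. The expansion of a real number in an integer base gives approximations of exponent $1$, and Roth's theorem says that for an algebraic number no fractions do better than twice this. For power series, expansions in a base converge at a rate that depends on $\xi$. Given $q\in R\setminus\{0\}$ and a real number $t>\nu(q)$, a \textbf{$(q,t)$-expansion} of $\xi$ is an identity
\begin{equation}\label{expansion}
c\,\xi=\sum_{k\geq0}\frac{a_k}{q^k},\qquad c\in R\setminus\{0\},\quad a_k\in R,\quad\nu(a_k)\geq kt.
\end{equation}
Series of this kind go back to the Eisenstein theorems of Tougeron \cite{To} and Rond \cite{Ro2}. The \textbf{Eisenstein exponent} of $\xi$ is
$$\rho(\xi)=\sup\Big\{\frac{t-\nu(q)}{\nu(q)}\ \Big|\ \xi\text{ has a $(q,t)$-expansion}\Big\},$$
with $\sup\emptyset=0$. It plays the role of a radius of convergence. Our first main result is the following.

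\begin{thmA}[Roth's theorem]
Let $\xi\in\Fh\setminus F$ be algebraic over $F$. Then
$$\rho(\xi)\leq\mu(\xi)\leq2\rho(\xi).$$
If $n=2$, then $\mu(\xi)=2\rho(\xi)$.
\end{thmA}

The degree of $\xi$ does not appear, and the constant $2$ is optimal for every $n$ (Example \ref{sharp}). For the square root above, $\rho=j-1$ and $\mu=2(j-1)$. In two variables it follows that $\mu(\xi)$ depends only on the field $F(\xi)$.

For $n\geq3$ equality can fail (Example \ref{three}), and we have no formula for $\mu(\xi)$. We prove instead that, as for real algebraic numbers, there are no exceptionally good approximations: the exponent $\mu(\xi)$ is attained at every scale (Corollary \ref{uniform}). This is a special case of our second main result, in which $\Fb$ is an algebraic closure of $F$.

\begin{thmB}[Parametric Subspace Theorem]
Let $\nu_0,\ldots,\nu_s$ be valuations on $\Fb$, each extending a monomial valuation. Let $L_0\neq0,L_1,\ldots,L_s$ be linear forms in $r$ variables over $\Fb$, and let $c_1,\ldots,c_s>0$. Set
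$$M(T)=\{X\in R^r\mid\nu_i(L_i(X))\geq c_iT\text{ for }1\leq i\leq s\}.$$
Then both
$$\frac1{T^n}\dim_\K R^r/M(T)\qquad\text{and}\qquad\frac1T\inf_{X\in M(T)}\nu_0(L_0(X))$$
have finite limits as $T\to\infty$.
\end{thmB}

The name comes from the form of Schmidt's theorem, due to Faltings and W\"ustholz \cite{FW}, according to which the logarithms of the successive minima of such a system are asymptotically linear in the parameter. Together the two results give the slope of the Artin function of an irreducible binary form (Corollary \ref{artin}), which was known to have an affine upper bound \cite{Ro1}.

Our last result computes $\rho$ from the cones studied in \cite{AR,ADR}. We say that a Laurent series is irrational at $\omega'$ if, after adding some Laurent polynomial, its $\omega'$-initial part is not a rational function. Let $e_1,\ldots,e_n$ be the canonical basis of $\R^n$.

\begin{thmC}
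Let $\xi\notin F$ be a Laurent series with support in a translate of a strongly convex rational cone $\sigma\supset\R_{\geq0}^n$, and let $\omega$ be interior to the dual cone $\sigma^\vee$. Set $s_i=\sup\{s\mid\omega+se_i\in\sigma^\vee\}$. Let $I$ be the set of indices $i$ such that $s_i<\infty$ and $\xi$ is irrational at $\omega+s_ie_i$. Then
$$\sum_{i\in I}\frac{\omega_i}{s_i}\leq\frac1{\rho(\xi)}\leq\sum_{i=1}^n\frac{\omega_i}{s_i}.$$
\end{thmC}

Let us say where the ideas come from. Roth's theorem for function fields of one variable is due to Uchiyama \cite{Uc}. We use the Wronskians of Osgood \cite{Os} and Steinmetz \cite{St} (see also \cite{Wa}), formed with monomials of large degree in the algebraic coefficients. In their setting a degree bounds the order of a Wronskian. No such bound exists in $R$. We follow the Wronskian instead along paths of valuations, those which contract a Berkovich polydisc \cite{Be}, and we obtain that one good approximation $f/g$ produces an expansion whose base is essentially $g$. The lower bound for $n=2$ adapts the Hankel operator argument of Parfenov \cite{Pa} and Prokhorov \cite{Pr} from complex rational approximation (see the survey \cite{Ra}). The Frobenius count in Section \ref{systems} is the basic one of Hilbert--Kunz theory \cite{Mo}, whose behaviour under reduction modulo $p$ is studied in \cite{BLM}.

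Sections \ref{valuations} and \ref{wronskians} collect the facts on valuations and Wronskians that we need. Roth's inequality is proved in Section \ref{inequality}, and the equality for $n=2$ in Section \ref{twovar}. Section \ref{systems} treats systems of linear forms. The last section concerns Laurent series and contains the examples.

\section{Valuations and expansions}\label{valuations}

We write $\m$ for the maximal ideal of $R$, $|\omega|=\sum\omega_i$ and $\fa_t=\{a\in R\mid\nu(a)\geq t\}$. Counting monomials gives $\dim_\K R/\fa_t\sim t^n/(n!\,\omega_1\cdots\omega_n)$. The derivations $\partial_i=\partial/\partial x_i$ extend uniquely to $\Fb$. They commute with each other and with the Galois group.

Order $\R^n$ by comparing the vectors $(\omega\cdot\alpha,\alpha_1,\ldots,\alpha_n)$ lexicographically. Let $\mathscr S_\omega$ be the set of series over $\K$ with support in $(\gamma+\sigma)\cap\frac1\kappa\Z^n$, for some $\gamma\in\Z^n$, some integer $\kappa\geq1$ and some rational cone $\sigma$ of non-negative vectors. By \cite[Theorem 4.5]{AR}, $\mathscr S_\omega$ is an algebraically closed field containing $F$. The formula defining $\nu_\omega$ gives a valuation on it.

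\begin{lemma}\label{embedding}
Every extension $\nu$ of $\nu_\omega$ to $\Fb$ is induced by an $F$-embedding $\Fb\to\mathscr S_\omega$. Hence $\nu(\partial_iy)\geq\nu(y)-\omega_i$ for $y\in\Fb$, and the common constants of the $\partial_i$ in $\Fb$ are the elements of $\K$.
\end{lemma}

\begin{proof}
All extensions of a valuation to $\Fb$ are conjugate, and $\partial_i$ acts term by term on $\mathscr S_\omega$.
\end{proof}

The next lemma is a form of Eisenstein's classical theorem.

\begin{lemma}\label{eisenstein}
The coefficients of a simple root $\theta\in\mathscr S_\omega$ of a polynomial $P\in\K[x][Z]$ lie in a finitely generated subring of $\K$.
\end{lemma}

\begin{proof}
Enlarge the cone of $\theta$ so that it contains $\R_{\geq0}^n$, and choose $\omega'$ interior to its dual, with $\Q$-linearly independent coordinates. We may assume that $\theta=\sum c_jx^{\gamma_j}$ is an infinite sum, with $\omega'\cdot\gamma_j$ increasing to infinity. Let $cx^\delta$ be the $\omega'$-lowest term of $\frac{\partial P}{\partial Z}(\theta)$. By Taylor's formula, for large $j$ the lowest term of $P(\sum_{i<j}c_ix^{\gamma_i})$ is $-cc_jx^{\delta+\gamma_j}$. So the $c_j$ lie in the ring generated by finitely many of them, $1/c$ and the coefficients of $P$.
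\end{proof}

\begin{lemma}\label{basic}
Let $\xi\in\Fh\setminus F$. Then $\rho(\xi)\leq\mu(\xi)$, and neither number changes if $\xi$ is multiplied by an element of $F^*$. If $\xi$ is algebraic, $\rho(\xi)$ depends only on the field $F(\xi)$.
\end{lemma}

\begin{proof}
In \eqref{expansion} we have $\nu(q)>0$, since $\xi\notin F$. The $m$-th partial sum approximates $\xi$ with denominator $cq^m$ and with an error of valuation at least $m(t-\nu(q))-\nu(c)$. This gives $\rho\leq\mu$. Multiplying $\xi$ by an element of $F^*$ changes both sides of \eqref{liouville} by bounded amounts. Finally, the elements having a $(q,t)$-expansion form an $F$-algebra.
\end{proof}

\section{Wronskians}\label{wronskians}

\begin{lemma}\label{wronskian}
Let $\delta_1,\ldots,\delta_m$ be commuting derivations of a field, and let $y_1,\ldots,y_N$ be linearly independent over their common constants. There is a set $\Lambda\subset\Z_{\geq0}^m$ with $N$ elements, closed under decreasing the coordinates, such that $\det(\delta^\alpha y_b)_{\alpha\in\Lambda,\,b\leq N}\neq0$. In particular $|\alpha|<N$ for $\alpha\in\Lambda$.
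\end{lemma}

\begin{proof}
The vectors $(\delta^\alpha y_b)_b$ span a space of dimension $N$ \cite[Chapter II, \S1]{Ko}. Fix a graded monomial order, and let $\Lambda$ be the set of $\alpha$ whose vector is not a combination of the preceding ones. Differentiating a relation shows that the complement of $\Lambda$ is stable under increasing the coordinates.
\end{proof}

\begin{definition}
A \textbf{Wronskian} of a $\K$-subspace $U\subset\Fb$ of dimension $N$ is a determinant $\det(\partial^{\alpha_a}y_b)$, where $y_1,\ldots,y_N$ is a basis of $U$ and $|\alpha_a|<N$ for all $a$.
\end{definition}

We now join $\nu$ to another valuation by a path. Let $V$ be a discrete valuation ring of $F$ dominating $R$. Normalize its valuation $v$ by $\min_iv(x_i)/\omega_i=1$, so that $v\geq\nu$ on $R$. By Cohen's theorem, $v=\ord_z\circ\gamma$ for a $\K$-embedding $\gamma$ of $F$ into a Hahn series field $k(\!(z^\R)\!)$, with $k\supset\K$ algebraically closed. This Hahn field is algebraically closed, so we may extend $\gamma$ and $v$ to $\Fb$.

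Let $k'$ be the algebraic closure of $k(u_1,\ldots,u_n)$, where the $u_i$ are indeterminates, and let $\Omega=k'(\!(z^\R)\!)$. For real $s\geq1$, Taylor's formula
\begin{equation}\label{taylor}
\gamma_s(a)=\sum_\alpha\frac{\gamma(\partial^\alpha a)}{\alpha!}\,u^\alpha z^{s\,\omega\cdot\alpha}
\end{equation}
defines an injective ring morphism $\gamma_s:R\to\Omega$. We also write $\gamma_s$ for an arbitrary extension to $\Fb$, and we set $v_s=\ord_z\circ\gamma_s$. By uniqueness of the extension of derivations,
\begin{equation}\label{du}
\gamma_s(\partial_iy)=z^{-s\omega_i}\frac{\partial}{\partial u_i}\gamma_s(y)\qquad\forall y\in\Fb.
\end{equation}

\begin{lemma}\label{path}
On $R$ we have $\nu=v_1\leq v_s\leq v$. For $y\in F^*$ the function $s\mapsto v_s(y)$ is continuous.
\end{lemma}

\begin{proof}
For $a\in R\setminus\{0\}$ we have $v_s(a)=\min_\alpha(v(\partial^\alpha a)+s\,\omega\cdot\alpha)$. Here $v(\partial^\alpha a)\geq\nu(a)-\omega\cdot\alpha$, and $\partial^\alpha a$ is a unit for some $\alpha$ with $\omega\cdot\alpha=\nu(a)$. So $v_1=\nu$, and only the finitely many $\alpha$ with $\omega\cdot\alpha\leq\nu(a)$ matter in the minimum.
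\end{proof}

\begin{lemma}\label{estimates}
Let $U\subset\Fb$ be a $\K$-subspace of dimension $N$, and let $U_k\subset\Omega$ be the $k$-span of $\gamma_s(U)$. Then $\dim_kU_k=N$. Moreover:
\begin{enumerate}
\item[i)] If $v_s\geq0$ on $U$, then $\ord_zy\leq v_s(W)+sN^2|\omega|$ for every nonzero $y\in U_k$ and every Wronskian $W$ of $U$.
\item[ii)] If $\ord_zy\leq h$ for every nonzero $y\in U_k$, then $v_s(W)\leq Nh$ for some Wronskian $W$ of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $U$ has a nonzero Wronskian, and the $\partial/\partial u_i$ vanish on $k$. So \eqref{du} gives $\dim_kU_k=N$. It also shows that $\gamma_s(W)$ can be computed, up to a factor in $k^*$, from any basis of $U_k$. Taking a basis that contains $y$ gives i).

For ii), choose a basis $y_b$ of $U_k$ adapted to the filtration by $\ord_z$. Its leading terms $c_bz^{h_b}$ are then linearly independent over $k$. Choose a $\Q$-linear map $\chi:\R\to\Q$ that is injective on the set of the $h_b$. On $\Omega$ consider the commuting derivations
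$$\delta_0\Big(\sum c_ez^e\Big)=\sum\chi(e)c_ez^e,\qquad\delta_i=\frac\partial{\partial u_i}\quad(1\leq i\leq n).$$
None of them decreases $\ord_z$. Apply Lemma \ref{wronskian} to the elements $c_bZ^{\chi(h_b)}$ of $k'(Z^\Q)$, with the derivations $Z\,\partial/\partial Z$ and $\partial/\partial u_i$, whose common constants are $k$. We get a set $\Lambda$ such that $\det(\delta^\beta y_b)_{\beta\in\Lambda}$ has order exactly $\sum h_b\leq Nh$.

The chain rule $\delta_j\gamma_s(y)=\sum_i\delta_j(\gamma_sx_i)\,\gamma_s(\partial_iy)$ holds on $R$ by continuity, hence on $\Fb$. By iteration,
$$\delta^\beta\gamma_s(y)=\sum_{|\alpha|\leq|\beta|}c_{\beta\alpha}\gamma_s(\partial^\alpha y),$$
where the $c_{\beta\alpha}$ do not depend on $y$ and have non-negative order. By the Cauchy--Binet formula, the determinant above is a combination of the $\gamma_s(W)$ with coefficients of non-negative order.
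\end{proof}

\section{Roth's inequality}\label{inequality}

In this section $\xi\in\Fh\setminus F$ is algebraic over $F$. We extend $\nu$ from $F(\xi)$ to $\Fb$. By Lemma \ref{basic} we may assume that $\xi$ is integral over $R$. Let $P\in R[Y]$ be its minimal polynomial, $\Delta$ the discriminant of $P$, $\xi_1=\xi,\ldots,\xi_d$ its roots and $G$ its Galois group. Set $A=R[\xi_1,\ldots,\xi_d]$. Differentiating $P(\xi_i)=0$, and using that $P'(\xi_i)$ divides $\Delta$ in $A$, we get by induction
\begin{equation}\label{poles}
\partial^\alpha A\subset\Delta^{-|\alpha|}A.
\end{equation}

Fix $\e\in(0,1/6)$. Let $\LL_j$ be the $\K$-span of the monomials of degree at most $j$ in $\xi_1,\ldots,\xi_d$. Since $\dim\LL_j$ grows at most polynomially, we can fix $j$ such that
$$N=\dim\LL_j,\quad N'=\dim\LL_{j+1},\quad E=N+N'\qquad\text{satisfy}\qquad\frac NE\geq\frac12-\e.$$
Let $W_0$ be a nonzero Wronskian of $\LL_{j+1}$. Then $\Delta^{N'^2}W_0\in A$ by \eqref{poles}. We set
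$$\Delta_1=x_1\Delta\prod_{\sigma\in G}\sigma(\Delta^{N'^2}W_0)\in R,\qquad M=\frac{2\nu(\Delta_1)}\e,\qquad S=1+\frac M{\min_i\omega_i}.$$

Now let $\phi=f/g$ with $f,g\in R$, and put
$$D=\nu(g),\qquad\tau=\nu(\xi-\phi).$$
The constants $C_i$ below, and the meaning of ``$\tau$ large'', depend only on $\xi$, $\omega$ and $\e$. The first lemma says that along the paths of Section \ref{wronskians}, if $\phi$ is moderately close to a root of $P$, then it is very close to it, unless $g$ has become small.

\begin{lemma}\label{gap}
There are constants $C_1,C_2>0$ with the following property. Assume that $\tau$ is large, that $v(\Delta_1)\leq M$ and that $1\leq s\leq S$. If $v_s(\phi-\xi_i)>C_1$ for some $i$, then
$$v_s(f-\xi_ig)\geq D+\Big(\frac12-\e\Big)\tau-C_2.$$
\end{lemma}

\begin{proof}
The space $U=\LL_{j+1}\,g+\LL_j\,f\subset A$ is stable under $G$. For every $i$ we have
\begin{equation}\label{sum}
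U=\LL_{j+1}\,g+\LL_j\,(f-\xi_ig).
\end{equation}
The valuation $\nu$ takes finitely many values on $\LL_{j+1}\setminus\{0\}$. When $\tau$ exceeds them all, the sum \eqref{sum} is direct for $i=1$. Then $\dim U=E$, and the sum is direct for every $i$.

Let $W$ be any Wronskian of $U$. Computing it in a basis adapted to \eqref{sum} with $i=1$, and using Lemma \ref{embedding}, we get
$$\nu(W)\geq ED+N\tau-E^2|\omega|.$$
An element $\sigma\in G$ multiplies $W$ by the root of unity $\det(\sigma|_U)$. So $(\Delta^{E^2}W)^{|G|}\in A\cap F=R$. On $R$ we have $v_s\geq\nu$, and $v_s(\Delta)\leq v(\Delta_1)\leq M$. Therefore
\begin{equation}\label{lower}
v_s(W)\geq ED+N\tau-E^2(|\omega|+M).
\end{equation}

We have $v_s\geq0$ on $A$, so $v_s(W_0)\leq v_s(\Delta_1)\leq M$. By Lemma \ref{estimates} i), every nonzero element of $(\LL_{j+1})_k$ has order between $0$ and $C_1:=M+SN'^2|\omega|$.

Assume that $v_s(\phi-\xi_i)>C_1$. A nonzero element of $U_k$ has the form
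$$y=\gamma_s(g)\big(\lambda'+\lambda\,\gamma_s(\phi-\xi_i)\big),\qquad\lambda'\in(\LL_{j+1})_k,\quad\lambda\in(\LL_j)_k.$$
If $\lambda'\neq0$, then $\ord_zy=v_s(g)+\ord_z\lambda'$. If $\lambda'=0$, then $\ord_zy=v_s(f-\xi_ig)+\ord_z\lambda$. In both cases $\ord_zy\leq v_s(f-\xi_ig)+C_1$. By Lemma \ref{estimates} ii), some Wronskian satisfies $v_s(W)\leq E(v_s(f-\xi_ig)+C_1)$. Comparing with \eqref{lower} proves the lemma.
\end{proof}

We now choose the base of the expansion. Set
$$t=D+\Big(\frac12-2\e\Big)\tau,\qquad m=\lceil\tau/M\rceil,\qquad q=g\Delta_1^m.$$
For $\tau\geq M$ we have $m\nu(\Delta_1)\leq\e\tau$. Hence
\begin{equation}\label{ratio}
\nu(q)\leq D+\e\tau,\qquad t-\nu(q)\geq\Big(\frac12-3\e\Big)\tau>0.
\end{equation}
Let $B=R[\fa_t/q]\subset F$. This ring is Noetherian, and $\nu\geq0$ on it. Its elements are finite sums $\sum a_k/q^k$ with $a_k\in\fa_{kt}$.

\begin{lemma}\label{integral}
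For $\tau$ large, $\phi$ and $\psi=P(\phi)/(x_1\Delta^2)$ are integral over $B$.
\end{lemma}

\begin{proof}
It suffices to show that they belong to every discrete valuation ring $V$ of $F$ containing $B$ \cite[\S6.8]{HS}. If some $x_i$ is a unit of $V$, then $\fa_t$ contains a unit of $V$. So $q$ is a unit of $V$, and so are $g$, $\Delta$ and $x_1$. This settles that case.

Otherwise $V$ dominates $R$, and we use the notation of Section \ref{wronskians}. For an index $i$ with $v(x_i)=\omega_i$, the element $x_i^{\lceil t/\omega_i\rceil}/q$ lies in $V$. Hence $v(q)\leq t+|\omega|$. Since $v(g)\geq D$, we obtain for large $\tau$
$$v(g)\leq t+|\omega|,\qquad v(\Delta_1)\leq\tau/m\leq M.$$
So Lemma \ref{gap} applies. As $v_s(g)\leq v(g)$, it shows that for $1\leq s\leq S$
$$v_s(\phi-\xi_i)>C_1\ \Longrightarrow\ v_s(\phi-\xi_i)\geq\e\tau-C_3,\qquad C_3=C_2+|\omega|.$$
In that case $v_s(\phi)\geq0$, so every factor of $P(\phi)=\prod_i(\phi-\xi_i)$ has non-negative valuation. Therefore
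$$v_s(P(\phi))\leq dC_1\qquad\text{or}\qquad v_s(P(\phi))\geq\e\tau-C_3.$$
For $\tau$ large these two ranges are disjoint. Now $P(\phi)\in F^*$, so $v_s(P(\phi))$ is continuous in $s$, and $v_1(P(\phi))=\nu(P(\phi))\geq\tau$. Thus $v_S(P(\phi))>dC_1$, and $v_S(\phi-\xi_i)>C_1$ for some $i$, whichever extension of $\gamma_S$ we use.

By \eqref{poles} and the choice of $S$, the series \eqref{taylor} with $s=S$ converges for every $a\in A$. It defines an extension of $\gamma_S$ for which $v_S\leq v$ on $A$. With this extension Lemma \ref{gap} gives
$$v(\phi-\xi_i)\geq v_S(f-\xi_ig)-v(g)\geq\e\tau-C_3.$$
Hence $v(\phi)\geq0$, and $v(P(\phi))\geq\e\tau-C_3\geq2M\geq v(x_1\Delta^2)$ for large $\tau$.
\end{proof}

\begin{proposition}\label{base}
For $\tau$ large, $\xi$ has a $(q,t)$-expansion.
\end{proposition}

\begin{proof}
Write $\Delta=P_1P+P_2P'$ with $P_1,P_2\in R[Y]$, and set $\eta=P(\phi)/\Delta^2=x_1\psi$. Taylor's formula gives
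$$P\big(\phi+P_2(\phi)\Delta Z\big)=\Delta^2\Big(\eta+\big(1-P_1(\phi)\Delta\eta\big)Z+Z^2Q(Z)\Big),\qquad Q\in R[\phi][Z].$$
By the formal implicit function theorem, the right-hand side has a root $Z=\sum_{l\geq1}z_l\eta^l$ with $z_l\in R[\phi]$. The ring $B'=B[\phi,\psi]$ is finite over $B$ by Lemma \ref{integral}, so $\nu\geq0$ on $B'$ and this series converges in $\Fh$. We obtain a root
$$\xi'=\sum_{l\geq0}x_1^lb_l,\qquad b_l\in B',$$
of $P$, with $\nu(\xi'-\phi)\geq\nu(\eta)\geq\tau-2\nu(\Delta)$. The difference of two distinct roots has valuation at most $\nu(\Delta)$. So $\xi'=\xi$ for $\tau$ large.

Choose $c\in R\setminus\{0\}$ with $cB'\subset B$, and write $cb_l=\sum_ka_{lk}/q^k$ with $a_{lk}\in\fa_{kt}$. The terms $x_1^la_{lk}/q^k$ have valuation at least $l\omega_1+k(t-\nu(q))$, so they may be rearranged. This gives \eqref{expansion} with $a_k=\sum_lx_1^la_{lk}$.
\end{proof}

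\begin{theorem}\label{roth}
Let $\xi\in\Fh\setminus F$ be algebraic over $F$. Then $0<\rho(\xi)\leq\mu(\xi)\leq2\rho(\xi)<\infty$.
\end{theorem}

\begin{proof}
Put $\rho=\rho(\xi)$. We have $\rho\leq\mu(\xi)<\infty$ by Lemma \ref{basic} and the Liouville inequality (\cite{Ro2}, see \cite[Theorem 7.1]{AR}). By Proposition \ref{base} and \eqref{ratio}, there is $\tau_0$ such that every fraction with $\tau\geq\tau_0$ satisfies
$$\Big(\frac12-3\e\Big)\tau\leq\rho\,(D+\e\tau).$$
Such fractions exist because $\xi\in\Fh$, so $\rho>0$. For small $\e$, \eqref{liouville} holds with $a=\rho/(\frac12-3\e-\e\rho)$ and $b=\tau_0$. Now let $\e\to0$.
\end{proof}

\section{The case of two variables}\label{twovar}

Here $n=2$. We show that an expansion can be accelerated by a factor $2$, which is the analogue of Dirichlet's theorem. We first treat the valuation $\ord=\nu_{(1,1)}$.

\begin{lemma}\label{hankel}
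Let $q\in\m\setminus\{0\}$, $e=\ord q$ and $\beta>0$. Let $a_k\in R$ satisfy $\ord a_k\geq k(e+\beta)$, and set $\xi_m=\sum_{k\leq m}a_k/q^k$. Let $0<a<2\beta/e$. For infinitely many integers $l$ there are $f,g\in R$ with
$$\ord g=l-1,\qquad\ord(\xi_m-f/g)\geq al,\qquad\text{where }m=\lceil al/\beta\rceil.$$
\end{lemma}

\begin{proof}
Set $\OO=\K[[x_1]]$ and $y=x_2/x_1$. After a linear change of coordinates and Weierstrass preparation, we may assume that $q\in\OO[x_2]$ is monic of degree $e$. Then $Q=q/x_1^e\in\OO[y]$ is monic of degree $e$.

For $H\in\K[y][[x_1]]$, let $\Res(H/Q^k)\in\OO$ be the coefficient of $y^{ek-1}$ in the remainder of $H$ modulo $Q^k$. It depends only on the fraction $H/Q^k$, and it vanishes for $k=0$. We have $a_k/q^k=H_k/Q^k$, where $H_k\in\K[y][[x_1]]$ has $x_1$-order at least $k\beta$. So we can define a bilinear form on $\OO[y]$ by
$$\langle G,G'\rangle=\sum_k\Res(GG'a_k/q^k).$$
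The polynomials $G_i=y^{i-e\lfloor i/e\rfloor}Q^{\lfloor i/e\rfloor}$ are monic of degree $i$, so they form a basis. Only the indices $k>\lfloor i/e\rfloor+\lfloor j/e\rfloor$ contribute to $\langle G_i,G_j\rangle$. Hence
$$\ord\langle G_i,G_j\rangle\geq\beta\Big(\frac{i+j}e-1\Big).$$

Consider the matrix $(\langle G_i,G_j\rangle)_{0\leq i<l,\ j\geq0}$. Let $d_l$ be the least order of its $l\times l$ minors, and let $\sigma_l$ be the order of its $l$-th elementary divisor. If the rank is less than $l$ for some $l$, then $\sigma_l=\infty$ from there on. Otherwise $d_l\leq d_{l-1}+\sigma_l$, because $d_l-\sigma_l$ is the least order of the minors of size $l-1$. Thus
$$\sigma_1+\cdots+\sigma_l\geq d_l\geq\frac\beta e\,l(l-1)-\beta l.$$
In both cases $\sigma_l\geq al$ for infinitely many $l$.

For such an $l$, there is $G\in\OO[y]$ of degree less than $l$, not divisible by $x_1$, with $\ord\langle G,G'\rangle\geq al$ for all $G'$. Then $g=x_1^{l-1}G$ lies in $R$ and has order $l-1$. By the choice of $m$, we also have $\ord\Res(GG'\xi_m)\geq al$ for all $G'$.

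Divide $gq^m\xi_m\in R$ by $q^m$:
$$gq^m\xi_m=fq^m+r,\qquad f\in R,\quad r\in\OO[x_2],\quad\deg r<em.$$
Since the order of $q^m$ equals its degree, $\ord f\geq l-1$ and $\ord r\geq l-1+em$. So $\bar r=r/x_1^{l-1+em}$ lies in $\OO[y]$, and $\Res(GG'\xi_m)=\Res(G'\bar r/Q^m)$. The residues for $G'=1,y,\ldots,y^{em-1}$ determine the coefficients of $\bar r$ through a unitriangular system. Hence $\bar r$ has $x_1$-order at least $al$, and this order is $\ord(\xi_m-f/g)$.
\end{proof}

\begin{theorem}\label{two}
If $n=2$ and $\xi\in\Fh\setminus F$ is algebraic over $F$, then $\mu(\xi)=2\rho(\xi)$.
\end{theorem}

\begin{proof}
Take an expansion \eqref{expansion}. We may assume that $c=1$, and we write $\xi_m$ for the partial sums. Let $0<a<2(t-\nu(q))/\nu(q)$. By Theorem \ref{roth} it is enough to prove that $\mu(\xi)\geq a$.

Let $\delta>0$ be small. Choose positive integers $p_1,p_2,\kappa$ with $\omega_i\leq p_i/\kappa\leq(1+\delta)\omega_i$, and let $\nu'$ be the monomial valuation with weights $p_i/\kappa$. On $R$ we have $\nu\leq\nu'\leq(1+\delta)\nu$. For $\delta$ small, $\beta'=t-\nu'(q)$ satisfies $a<2\beta'/\nu'(q)$.

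Substitute $x_i=y_i^{p_i}$, which turns $\kappa\nu'$ into $\ord$, and apply Lemma \ref{hankel} in $\K[[y_1,y_2]]$. Decompose the resulting pair $(f,g)$ along
$$\K[[y_1,y_2]]=\bigoplus_{0\leq\alpha_i<p_i}y^\alpha R,$$
and keep a component in which the order of $g$ is attained. As $\xi_m\in F$, we obtain, for arbitrarily large $\lambda=l/\kappa$, elements $f,g\in R$ with
$$\nu'(g)\leq\lambda,\qquad\nu'(\xi_m-f/g)\geq a\lambda,\qquad m=\lceil a\lambda/\beta'\rceil.$$
Comparing $\nu$ and $\nu'$ on $gq^m(\xi_m-f/g)\in R$ gives
$$\nu(\xi_m-f/g)\geq a\lambda-\delta\big(a\lambda+\lambda+m\nu(q)\big).$$
Moreover $\nu(\xi-\xi_m)\geq m\beta'\geq a\lambda$ and $\nu(g)\leq\lambda$. Hence $\mu(\xi)\geq a-O(\delta)$, and we let $\delta\to0$.
\end{proof}

\section{Systems of linear forms}\label{systems}

A \textbf{system} is a finite family $(\nu_i,L_i,c_i)_{1\leq i\leq s}$, where $\nu_i$ is a valuation on $\Fb$ extending a monomial valuation $\nu_{\omega^{(i)}}$, $L_i$ is a linear form on $\Fb^r$, and $c_i>0$. For a finitely generated $R$-submodule $E\subset\Fb^r$ we set
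$$\MM(T)=\{X\in\Fb^r\mid\nu_i(L_i(X))\geq c_iT\ \ \forall i\},\qquad\ell(E,T)=\dim_\K E/(E\cap\MM(T)).$$
This function of $T$ is non-decreasing and $O(T^n)$. We use the following remark repeatedly. Given two systems and a $\K$-linear map $\Psi:E\to E'$,
\begin{equation}\label{principle}
\Psi^{-1}(\MM'(T'))\subset\MM(T)\quad\Longrightarrow\quad\ell(E,T)\leq\ell'(E',T').
\end{equation}

Let $L$ be a finite extension of $F$. A \textbf{lattice} is a finitely generated $R$-submodule of $L^r$ that spans it over $F$. If $E,E'$ are lattices, then $bE\subset E'$ for some nonzero $b\in R$, so $\ell(E,T)\leq\ell(E',T+C)$ for a constant $C$. Hence the upper and lower limits of $\ell(E,T)/T^n$ do not depend on the lattice, and we write $\ell(T)$ for $\ell(E,T)$.

We prove that $\ell(T)/T^n$ converges in three steps. The first two concern forms with coefficients in $\K$. We embed $\Fb$ into $\mathscr S_i=\mathscr S_{\omega^{(i)}}$ as in Lemma \ref{embedding}. For elements $\theta_1,\ldots,\theta_s\in\Fb$ integral over $R$, let $\ell_\theta(T)$ be the rank of the $\K$-linear map
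\begin{equation}\label{evaluation}
\K[x,Z]^r\longrightarrow\bigoplus_i\mathscr S_i/\{\nu_i\geq c_iT\},\qquad X\longmapsto\big(L_i(X)(x,\theta_i)\big)_i.
\end{equation}
Set $C_0=\max_i|\omega^{(i)}|/c_i$.

\begin{lemma}\label{frobenius}
Assume that the $L_i$ have coefficients in $\K$, and that the $\theta_i$ are simple roots of a monic polynomial of $\K[x][Z]$. Then for every $T_0>0$
$$\liminf_{T\to\infty}\frac{\ell_\theta(T)}{T^n}\geq\frac{\ell_\theta(T_0)}{(T_0+C_0)^n}.$$
\end{lemma}

\begin{proof}
Let $l=\ell_\theta(T_0)$. Choose vectors $X_1,\ldots,X_l$, each with one entry a monomial $x^\alpha Z^j$ and the other entries zero, whose images under \eqref{evaluation} at level $T_0$ are independent. So some $l\times l$ minor of the matrix of their coefficients is nonzero. By Lemma \ref{eisenstein}, a finitely generated ring $\mathcal A\subset\K$ contains the inverse of this minor and all coefficients of the $L_i$ and of the series $\theta_i\in\mathscr S_i$. Let $\kappa$ be a common denominator of the exponents of these series.

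Call a prime $p\nmid\kappa$ \emph{good} if there is a ring morphism $\mathcal A\to\mathbb F_p$. By the Nullstellensatz, $\mathcal A$ maps to a number field. All but finitely many primes lying under a prime ideal of degree one of that field are good. By Landau's prime ideal theorem, the ratio of consecutive good primes therefore tends to $1$.

Let $p$ be good, and let $Y_{ai}(x)$ be the reduction to $\mathbb F_p$ of the series $L_i(X_a)(x,\theta_i)$. Let $X_a^{(p)}$ be obtained by raising the entries of $X_a$ to the power $p$. Since Frobenius is the identity on $\mathbb F_p$, the reduction of $L_i(x^\beta X_a^{(p)})(x,\theta_i)$ is $x^\beta Y_{ai}(x^p)$.

Let $\beta$ run over $\{0,\ldots,p-1\}^n$. Suppose that $t_{a\beta}\in\mathbb F_p$ are such that, for every $i$, the series $\sum t_{a\beta}x^\beta Y_{ai}(x^p)$ has no term of $\omega^{(i)}$-degree less than $c_ip(T_0+C_0)$. The exponents $\beta+p\gamma$, with $\gamma\in\frac1\kappa\Z^n$, are pairwise distinct. So for each $\beta$ and $i$, the series $\sum_at_{a\beta}Y_{ai}$ has no term of degree less than $c_iT_0$. Our minor remains nonzero modulo $p$, so all the $t_{a\beta}$ vanish.

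Thus the $p^nl$ vectors $x^\beta X_a^{(p)}$ have independent images at level $p(T_0+C_0)$ modulo $p$, and hence also over $\K$. This gives $\ell_\theta(p(T_0+C_0))\geq p^nl$ for every good $p$. The lemma follows because $\ell_\theta$ is non-decreasing.
\end{proof}

A formal power series need not have any reduction modulo $p$. The second step removes this obstacle.

\begin{lemma}\label{constant}
If the $L_i$ have coefficients in $\K$, then $\ell(T)/T^n$ converges.
\end{lemma}

\begin{proof}
Write $L=F(\theta)$ with $\theta$ integral over $R$, with minimal polynomial $P$ of degree $d$. Set $A=R[\theta]$ and $\delta=P'(\theta)$. We use the lattice $A^r$, so $\ell(T)$ is the rank of \eqref{evaluation} with all the $\theta_i$ equal to $\theta$.

Fix $T_0$, and let $H$ be a large integer. Let $\widetilde P\in\K[x][Z]$ be monic of degree $d$ and congruent to $P$ modulo $\m^H$. Put $J=\delta^{-2}\m^HA$, $B=\sum_{j\geq0}J^j$ and $h=\min_i\nu_i(J)$. Then $h\to\infty$ with $H$, and we assume that $h>2\nu_i(\delta)$ for all $i$. We have
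$$\widetilde P(\theta+\delta w)=\delta^2\big(w+w^2Q(w)+Q_1(w)\big),$$
where $Q$ has coefficients in $A$ and $Q_1$ has coefficients in $J$. By Hensel's lemma, for each $m\geq0$ the expression in parentheses has a root $w_m\in JB$ modulo $J^{m+1}B$. We may take $w_m\in J+\cdots+J^m$, with $w_0=0$. Then $z_m=\theta+\delta w_m$ satisfies
$$\delta^{2m}z_m\in A,\quad\nu_i(z_m-\theta)\geq h,\quad\nu_i(\widetilde P(z_m))\geq(m+1)h,\quad\nu_i(\widetilde P'(z_m))=\nu_i(\delta).$$
The Newton polygon of $\widetilde P(z_m+Y)$ shows that $\widetilde P$ has a unique root $\widetilde\theta_i$ with $\nu_i(\widetilde\theta_i-\theta)>\nu_i(\delta)$, that this root is simple, and that
\begin{equation}\label{close}
\nu_i(z_m-\widetilde\theta_i)\geq(m+1)h/2\qquad\forall m\geq0.
\end{equation}
Taking $m=0$, we get $\ell_{\widetilde\theta}(T_0)=\ell(T_0)$ for $H$ large.

For arbitrary $T$, take $m=\lfloor2T\max_ic_i/h\rfloor$. To compute $\ell_{\widetilde\theta}(T)$ it is enough to use vectors $X$ of degree less than $d$ in $Z$. Send such a vector to $\delta^{2md}X(x,z_m)\in A^r$. If its image lies in $\MM(T+2md\max_i\nu_i(\delta)/c_i)$, then \eqref{close} gives $\nu_i(L_i(X)(x,\widetilde\theta_i))\geq c_iT$ for all $i$. Hence
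$$\ell_{\widetilde\theta}(T)\leq\ell\big((1+C/h)T\big),$$
with $C$ independent of $H$ and $T$. By Lemma \ref{frobenius},
$$\liminf_{T\to\infty}\frac{\ell(T)}{T^n}\geq\frac{\ell(T_0)}{(1+C/h)^n(T_0+C_0)^n}.$$
Let $H\to\infty$, and then take the upper limit as $T_0\to\infty$.
\end{proof}

The third step uses Wronskians to trade algebraic coefficients for constant ones.

\begin{lemma}\label{freezing}
If the $L_i$ have coefficients in $L$, then $\ell(T)/T^n$ converges.
\end{lemma}

\begin{proof}
Write $L_i=\sum_j\xi_{ij}X_j$. Let $\LL_k$ be the $\K$-span of the monomials of degree at most $k$ in the $\xi_{ij}$. Fix $k$, and put $N=\dim\LL_k$ and $N'=\dim\LL_{k+1}$. Let $\Lambda$ be given by Lemma \ref{wronskian} for a basis of $\LL_{k+1}$. Define
$$\Psi:L^\Lambda\longrightarrow\operatorname{Hom}_\K(\LL_{k+1},L)\simeq L^{N'},\qquad\Psi(y)(\lambda)=\sum_{\alpha\in\Lambda}\partial^\alpha(y_\alpha\lambda).$$
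By Leibniz's rule,
$$\Psi(y)(\lambda)=\sum_{\beta\in\Lambda}z_\beta\,\partial^\beta\lambda,\qquad z_\beta=\sum_{\alpha\geq\beta}\binom\alpha\beta\partial^{\alpha-\beta}y_\alpha.$$
The passage from $y$ to $z$ is unitriangular, and the Wronskian matrix is invertible. So $\Psi$ is bijective, and both $\Psi$ and $\Psi^{-1}$ are matrices of differential operators over $L$. They send lattices into lattices. By Lemma \ref{embedding}, they decrease each $\nu_i$ by at most a constant.

Take $N'$ copies of our system, with unknowns $X_1,\ldots,X_r\in L^\Lambda$. Their colength is $N'\ell(T)$. Put $\varphi_j=\Psi(X_j)$. The key identity is
$$\Psi\Big(\sum_j\xi_{ij}X_j\Big)(\lambda)=\sum_j\varphi_j(\xi_{ij}\lambda)\qquad\forall\lambda\in\LL_k.$$
The right-hand side is a linear form in $\varphi\in L^{rN'}$ with coefficients in $\K$. These forms, for $\lambda$ in a basis of $\LL_k$ and with the data $\nu_i$ and $c_i$, make up a new system. Let $\ell_k$ be its colength. By Lemma \ref{constant}, $\ell_k(T)/T^n$ has a limit $V_k$.

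If $X$ satisfies the original conditions at level $T+C$, for a suitable constant $C$ depending on $k$, then $\varphi$ satisfies the new ones at level $T$. So $\ell_k(T)\leq N'\ell(T+C)$ by \eqref{principle}.

Conversely, $X$ satisfies the original conditions at level $T$ if $\varphi$ satisfies the new ones at level $T+C$ and, in addition,
$$\nu_i\Big(\Psi\Big(\sum_j\xi_{ij}X_j\Big)(\lambda)\Big)\geq c_i(T+C)$$
for all $i$ and all $\lambda$ in a basis of a complement of $\LL_k$ in $\LL_{k+1}$. Each of these $s(N'-N)$ extra conditions bears on an element of a lattice of $L$. Its codimension is therefore at most $(C'+o(1))T^n$, where $C'=[L:F]\max_ic_i^n/(n!\,\omega^{(i)}_1\cdots\omega^{(i)}_n)$ does not depend on $k$. Consequently
$$\frac{V_k}{N'}\leq\liminf\frac{\ell(T)}{T^n}\leq\limsup\frac{\ell(T)}{T^n}\leq\frac{V_k}{N'}+sC'\Big(1-\frac N{N'}\Big).$$
As $\dim\LL_k$ grows at most polynomially, $N/N'$ can be taken arbitrarily close to $1$.
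\end{proof}

\begin{theorem}\label{subspace}
Let $(\nu_i,L_i,c_i)_{1\leq i\leq s}$ be a system, and set $M(T)=R^r\cap\MM(T)$. Let $L_0\neq0$ be a linear form on $\Fb^r$, and let $\nu_0$ be a valuation on $\Fb$ extending a monomial valuation. Then both
$$\frac1{T^n}\dim_\K R^r/M(T)\qquad\text{and}\qquad\frac1T\inf_{X\in M(T)}\nu_0(L_0(X))$$
have finite limits as $T\to\infty$.
\end{theorem}

\begin{proof}
Let $L/F$ be a finite Galois extension containing the coefficients of the $L_i$, with basis $\zeta_1,\ldots,\zeta_d$. On $L^r$ consider the conditions $\nu_i(L_i(\sigma X))\geq c_iT$, for all $i$ and all $\sigma\in\operatorname{Gal}(L/F)$. They form a system, with valuations $\nu_i\circ\sigma$ and forms $\sigma^{-1}L_i$. For $X=\sum\zeta_bX_b$ with $X_b\in R^r$ we have
$$L_i(\sigma X)=\sum_b\sigma(\zeta_b)L_i(X_b),$$
and the matrix $(\sigma(\zeta_b))$ is invertible. So, up to a bounded shift of $T$, the colength of this system is $d\cdot\dim_\K R^r/M(T)$. By Lemma \ref{freezing} the first limit exists. Call it $V$.

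Let $m(T)$ be the infimum in the statement. It is bounded below, and it is $O(T)$ because $M(T)\supset\m^{j}R^r$ for some $j=O(T)$. Suppose that
$$\liminf\frac{m(T)}T<c_0-\e<c_0<\limsup\frac{m(T)}T.$$
Add the condition $(\nu_0,L_0,c_0)$ to the system. We obtain modules $M'(T)\subset M(T)$ and a limit $V'$. For arbitrarily large $T$ we have $M'(T)=M(T)$, so $V'=V$.

For other arbitrarily large $T$, there is $X\in M(T)$ with $\nu_0(L_0(X))\leq(c_0-\e)T$. Then $aX\in M'(T)$ implies $\nu_0(a)\geq\e T$. So $\dim M(T)/M'(T)$ is at least a positive constant times $T^n$, and $V'>V$. This is a contradiction.
\end{proof}

\begin{corollary}\label{uniform}
Let $\xi\in\Fh\setminus F$ be algebraic over $F$, and let $\e>0$. For every large enough real number $D$, there are $f,g\in R$ with
$$\nu(g)\leq D,\qquad\nu(\xi-f/g)\geq(\mu(\xi)-\e)D.$$
\end{corollary}

\begin{proof}
By Theorem \ref{subspace}, $\inf\{\nu(g)\mid\nu(g\xi-f)\geq T\}=\lambda T+o(T)$ for some $\lambda$. If \eqref{liouville} holds, then $\lambda\geq1/(1+a)$. Conversely, if $\lambda>1/(1+a)$, then $\nu(\xi-f/g)\leq a\nu(g)$ whenever $\nu(g\xi-f)$ is large, so \eqref{liouville} holds. Hence $\lambda=1/(1+\mu(\xi))$. Now take $T=(1+\mu(\xi)-\e)D$.
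\end{proof}

\begin{corollary}\label{artin}
Let $\nu=\ord$, and let $\Phi\in R[X,Y]$ be a form of degree $d\geq2$, irreducible over $F$. Its Artin function
$$\beta(i)=\sup\{\ord\Phi(f,g)\mid\min(\ord f,\ord g)\leq i\}$$
satisfies $\beta(i)/i\to d+\max\mu(\xi)$. The maximum is over the roots $\xi\in\Fh$ of $\Phi(X,1)$, and is $0$ if there is none. For $n=2$ the limit is $d+2\max\rho(\xi)$.
\end{corollary}

\begin{proof}
Factor $\Phi=c\prod(X-\xi_jY)$ over $\Fb$, and let $h=\min(\ord f,\ord g)$. Each factor $f-\xi_jg$ has valuation at least $h-C$, for a suitable constant $C$. At most one has valuation greater than $h+C$, and in that case $\ord g=h+O(1)$. If $\xi_j$ is not in the closure of $F$, then $\nu(\xi_j-f/g)$ is bounded. The upper bound now follows from \eqref{liouville}. The lower bound follows from Corollary \ref{uniform}, or from $(f,g)=(x_1^i,0)$ if there is no root in $\Fh$.
\end{proof}

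\section{Exponents of Laurent series}\label{laurent}

Let $\sigma\supset\R_{\geq0}^n$ be a strongly convex rational cone, and let $\omega$ be interior to $\sigma^\vee$. A Laurent series $\xi$ with support in a translate of $\sigma$ belongs to $\Fh$. For $\omega'\in\sigma^\vee\cap\R_{>0}^n$, the valuation $\nu_{\omega'}$ is defined on such series. The initial part $\In_{\omega'}(\xi)$ is the sum of the terms of least $\omega'$-degree, and it may be infinite.

\begin{definition}
The series $\xi$ is \textbf{irrational at} $\omega'$ if there is a Laurent polynomial $p$ such that $\In_{\omega'}(\xi+p)$ is not a quotient of two Laurent polynomials.
\end{definition}

By \cite[Proposition 6.2]{AR}, an algebraic Laurent series outside $R_{x_1\cdots x_n}$ has an edge carrying an infinite algebraic series in one variable. When that series is not rational, $\xi$ is irrational at the corresponding $\omega'$. The next lemma says that no expansion converges at such a point.

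\begin{lemma}\label{obstruction}
Assume that $\omega'_i\geq\omega_i$ for all $i$, and that $\xi$ is irrational at $\omega'$. If $\xi$ has a $(q,t)$-expansion, then $\nu_{\omega'}(q)\geq t$.
\end{lemma}

\begin{proof}
Suppose that $\beta=t-\nu_{\omega'}(q)>0$. For $0\leq s\leq1$, let $\nu_s$ be the valuation with weights $\omega+s(\omega'-\omega)$. On $R$ it is non-decreasing in $s$. Set
$$A_m=\sum_{k\leq m}a_kq^{m-k},\qquad h_m=cq^m\xi-A_m,\qquad u_m(s)=\nu_s(h_m)-m\nu_s(q).$$
We have $h_{m+1}=qh_m-a_{m+1}$ and $\nu_s(a_{m+1}/q^{m+1})\geq(m+1)\beta$. So for each $s$ the sequence $u_m(s)$ is bounded below, and one of two things happens. Either it is eventually constant and finite, or $u_m(s)\geq(m+1)\beta$ for all $m$. Call $s$ \emph{good} in the second case. By \eqref{expansion}, $0$ is good.

Suppose that $s_0$ is good and that $\nu_s(q)$ is affine on $[s_0,s_1]$. On this interval $u_m$ is an infimum of affine functions, so it is concave and upper semicontinuous. Concavity gives $u_m(s)\to\infty$ for $s_0\leq s<s_1$, so these $s$ are good. Semicontinuity then shows that $s_1$ is good. Since $\nu_s(q)$ has finitely many affine pieces, $1$ is good.

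For any Laurent polynomial $p$ and $m$ large, it follows that
$$\In_{\omega'}(cq^m)\In_{\omega'}(\xi+p)=\In_{\omega'}(A_m+cq^mp).$$
The first factor and the right-hand side are Laurent polynomials. This contradicts the irrationality of $\xi$.
\end{proof}

\begin{theorem}\label{cone}
Assume that $\xi\notin F$. Set $s_i=\sup\{s\mid\omega+se_i\in\sigma^\vee\}$, and let $I$ be the set of indices $i$ such that $s_i<\infty$ and $\xi$ is irrational at $\omega+s_ie_i$. Then
$$\sum_{i\in I}\frac{\omega_i}{s_i}\leq\frac1{\rho(\xi)}\leq\sum_{i=1}^n\frac{\omega_i}{s_i}.$$
In particular, if $\xi$ is algebraic and $I\neq\emptyset$, then $\mu(\xi)\leq2\big(\sum_{i\in I}\omega_i/s_i\big)^{-1}$. Equality holds when $n=2$ and $I$ contains every $i$ with $s_i<\infty$.
\end{theorem}

\begin{proof}
Take a $(q,t)$-expansion, and a monomial $x^\alpha$ of $q$ with $\omega\cdot\alpha=\nu(q)$. For $i\in I$, Lemma \ref{obstruction} gives $\nu(q)+s_i\alpha_i\geq t$. Hence
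$$\nu(q)=\sum\omega_i\alpha_i\geq(t-\nu(q))\sum_{i\in I}\frac{\omega_i}{s_i},$$
which is the first inequality.

For the second we may assume that the support of $\xi$ lies in $\sigma$. Let $m\geq1$, $\alpha_i=\lceil m/s_i\rceil$ and $q=x^\alpha$. Every $v\in\sigma\cap\Z^n$ satisfies $v_i\geq-\omega\cdot v/s_i$. So with $k=\lceil\omega\cdot v/m\rceil$ we have
$$x^vq^k\in R,\qquad\nu(x^vq^k)\geq k(\nu(q)+m)-m.$$
Taking for $c$ a monomial with $\nu(c)\geq m$, we get a $(q,\nu(q)+m)$-expansion of $\xi$. As $m\to\infty$, $\nu(q)/m$ tends to $\sum\omega_i/s_i$.

The last assertions follow from Theorems \ref{roth} and \ref{two}.
\end{proof}

\begin{example}\label{sharp}
Let $n\geq2$ and $d\geq2$, and let $a,b$ be positive integers with $b\omega_2>a\omega_1$. Set $\xi=(1+x_2^b/x_1^a)^{1/d}$, and let $\sigma$ be generated by $\R_{\geq0}^n$ and $be_2-ae_1$. Then $s_1=(b\omega_2-a\omega_1)/a$, and the other $s_i$ are infinite. The series $\xi$ is its own initial part at $\omega+s_1e_1$, so $I=\{1\}$. Theorem \ref{two} provides approximations in $\K[[x_1,x_2]]\subset R$, and Theorem \ref{roth} shows that nothing better exists. Thus
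$$\mu(\xi)=2\rho(\xi)=2\,\frac{b\omega_2-a\omega_1}{a\omega_1}$$
for every $d$ and every $n$.
\end{example}

\begin{example}\label{three}
Let $n=3$, $\omega=(1,2,2)$, $u=x_2/x_1$, $w=x_3/x_1$ and $\xi=\sqrt{1+u^3+w^4}$. Theorem \ref{cone} gives $\rho(\xi)=1$. We claim that $\mu(\xi)=3/2$.

On the ring $\K[u,w,\xi]\subset\K[[u,w]]$, set $\deg(G\xi-H)=\max(\deg G+2,\deg H)$ for $G,H\in\K[u,w]$. Multiplication by $\xi-1$ increases the degree by $2$ and the order by $3$. If $h$ is not divisible by $\xi-1$, the substitution $(u,w,\xi)=(-z^4,z^3,1)$ turns it into a nonzero polynomial in $z$, and so $3\ord h\leq4\deg h$. Therefore $\ord h\leq\frac32\deg h$ for every $h\neq0$.

Given $f,g\in R$, take their homogeneous parts of a degree $D$ for which $\nu(g_D)=\nu(g)$. Then $D\leq\nu(g)$, and $g_D\xi-f_D=x_1^Dh$ with $\deg h\leq D+2$. Hence $\nu(\xi-f/g)\leq\frac32\nu(g)+3$. Conversely, write $(\xi-1)^k=G\xi-H$, so that $G(0)\neq0$. The pair $g=x_1^{2k}G$, $f=x_1^{2k}H$ satisfies $\nu(g)=2k$ and $\nu(\xi-f/g)=3k$.
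\end{example}

\begin{example}
The hypothesis on the characteristic is necessary. In characteristic $p\geq3$, take $\omega=(1,2)$ and Mahler's algebraic series $\xi=\sum_k(x_2/x_1)^{p^k}$ (compare the last example of \cite{AR}). The two inequalities of Theorem \ref{cone} hold in any characteristic and give $\rho(\xi)=1$. The partial sums give $\mu(\xi)\geq p>2\rho(\xi)$.
\end{example}

In characteristic zero, it remains open which values in $[1,2]$ the ratio $\mu(\xi)/\rho(\xi)$ takes when $n\geq3$.

\end{document}
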